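\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Global solutions and blow-up for 1d DKG]{Global well-posedness and blow-up below the charge norm for the Dirac-Klein-Gordon equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 35L70; 35B44}

\begin{document}

\begin{abstract}
The Dirac-Klein-Gordon system on the line is known to be locally well posed for spinors in $H^s$ and scalar fields in $H^r$ when $s>-1/2$ and $\abs s\le r\le 1+s$. We show that the solutions are global for $s\ge-(\sqrt{17}-1)/8\approx-0.390$ and every such $r$. The best earlier result required $s>-1/6$. We also show that global well-posedness fails in part of the local range: for $s<-(5+\sqrt{89})/32\approx-0.451$, some solutions blow up in finite time.
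\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac-Klein-Gordon system (DKG) on $\R^{1+1}$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&D_t\psi+\alpha D_x\psi+M\beta\psi=\phi\beta\psi &&(D=-i\partial),\\
&\partial_t^2\phi-\partial_x^2\phi+m^2\phi=\langle\beta\psi,\psi\rangle_{\C^2},
\end{aligned}
\right.
\end{equation}
for a spinor $\psi=(\psi_1,\psi_2)\in\C^2$ and a real field $\phi$, with data
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)\vert_{t=0}=(\psi_0,\phi_0,\phi_1)\in\mathcal H^{s,r}:=H^s\times H^r\times H^{r-1}.
\end{equation}
The masses $M,m\ge0$ are arbitrary,\footnote{In \cite{ST} the mass term is written $M\psi$. That version reduces to the case $M=0$ on replacing $\psi$ by $e^{iMt}\psi$, so our results cover it as well.} and
$\alpha=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$,
$\beta=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$.

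Selberg and Tesfahun \cite{ST} proved local well-posedness for $s>-1/4$, $r>0$, $\abs s\le r\le1+s$. Machihara, Nakanishi and Tsugawa then obtained the following result, which we use as a black box.

\begin{theoremA}[\cite{MNT}]
Let $s>-1/2$ and $\abs s\le r\le1+s$. Then \eqref{DKG}, \eqref{data} is locally well posed: the existence time is bounded below on bounded sets of data, the solution depends continuously on the data in $C([0,T];\mathcal H^{s,r})$, and for smoother data it agrees with the smoother solution. If $s\ge0$, the solution is global.
\end{theoremA}

Outside this region the problem is ill posed; the classification was completed by Machihara and Okamoto \cite{MO}. What remains is the global problem for $-1/2<s<0$, where the conserved charge $\norm{\psi(t)}_{L^2}^2$ may be infinite. Table \ref{Table1} lists the main earlier global results.

\begin{table}[h]
\caption{Global well-posedness for \eqref{DKG}, \eqref{data}}\label{Table1}
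\def\arraystretch{1.3}
\begin{tabular}{|r|c|c|}
\hline
&$s$&$r$\\ \hline
Chadam \cite{Ch}, 1973&$1$&$1$\\ \hline
Bournaveas \cite{B}, 2000&$0$&$1$\\ \hline
Selberg \cite{S}, 2007&$(-\frac18,0)$&$(-s+\sqrt{s^2-s},1+s]$\\ \hline
Tesfahun \cite{T}, 2009&$(-\frac18,0)$&$(s+\sqrt{s^2-s},1+s]$\\ \hline
Machihara et al.\ \cite{MNT}, 2010&$[0,\infty)$&$[s,1+s]$\\ \hline
Candy \cite{C}, 2013&$(-\frac16,0)$&$(s-\frac14+\sqrt{(s-\frac14)^2-s},1+s]$\\ \hline
\end{tabular}
\end{table}

Our first theorem lowers Candy's bound on $s$ and removes the extra restriction on $r$. Set
\[
\sigma_0=\frac{\sqrt{17}-1}{8}=0.3903\dots,\qquad \sigma_1=\frac{5+\sqrt{89}}{32}=0.4510\dots,
\]
the positive roots of $4\sigma^2+\sigma=1$ and $16\sigma^2-5\sigma=1$.

\begin{theorem}\label{Thm1}
The DKG system is globally well posed for data \eqref{data} whenever
\[
s\ge-\sigma_0,\qquad\abs s\le r\le1+s.
\]
\end{theorem}

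Since the local theory is subcritical and the charge is positive, one might expect this to hold for all $s>-1/2$. That is false.

\begin{theorem}\label{Thm2}
Let $-1/2<s<-\sigma_1$. There are a compactly supported $\psi_0\in H^s$ and $\phi_0,\phi_1\in C_c^\infty(\R)$ such that, for every $r$ with $\abs s\le r\le1+s$, the solution given by Theorem A has a finite maximal time of existence $T^*$. In particular, its $\mathcal H^{s,r}$ norm tends to infinity as $t\uparrow T^*$.
\end{theorem}

If $M=m=0$, the scaling $(\lambda^{3/2}\psi,\lambda\phi)(\lambda t,\lambda x)$ with $\lambda\to0$ makes these data arbitrarily small. We do not settle the range $-\sigma_1\le s<-\sigma_0$. We expect blow-up there too, but have no proof.

The proof of Theorem \ref{Thm1} uses the approximate conservation of frequency localized charges, as does the $I$-method \cite{CKSTT} in \cite{T,C}. The difference is that we work on the whole time interval at once, in norms given by the flux of charge through null lines. These norms are insensitive to the size of the potential. Null coordinates were also the basis of \cite{MNT}. High frequency interactions are handled by a normal form, in the spirit of Shatah \cite{Sh}.

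The mechanism behind Theorem \ref{Thm2} is as follows. A right-moving wave of charge $q$ and frequency $k$ which crosses a left-moving field $G$ changes $G$ by about $q/k$ times its primitive. For data in $H^s$, $s>-1/2$, the ratio $q/k$ is too small to matter. Near a zero of $G$, however, a second and much shorter pulse can abruptly lower the frequency of the wave without changing its charge. Waves slowed down in this way amplify $G$ and create new zeros, where the process is repeated. Producing an averaged effect by oscillating inputs is a familiar device from control theory. For a recent low regularity blow-up result for a different system, see Wang \cite{W}.

Section \ref{Prelim} contains the linear and bilinear estimates used in Section \ref{Global} to prove Theorem \ref{Thm1}. In Section \ref{Counter} we reduce Theorem \ref{Thm2} to an amplification result, Proposition \ref{Prop1}, which is proved in Section \ref{Ampl}.

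We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Constants may always depend on $s,r,M,m$. We put $\sigma=-s$ and assume $0<\sigma<1/2$, since $s\ge0$ is covered by Theorem A. The norm of $L^2$ is $\norm{\cdot}_2$.

\section{Preliminaries}\label{Prelim}

Let $u=\psi_1+\psi_2$, $v=\psi_1-\psi_2$, $V=\phi-M$ and $\partial_\pm=\partial_t\pm\partial_x$. We identify $\psi$ with $(u,v)$, so that $\beta\psi=(v,u)$. The system becomes
\begin{equation}\label{DKG2}
\partial_+u=iVv,\qquad\partial_-v=iVu,\qquad\partial_+\partial_-\phi+m^2\phi=\re(u\bar v).
\end{equation}
In this section and the next, functions are defined on $[0,T]\times\R$, and constants may depend on an upper bound for $T$. Define
\begin{align*}
\norm\psi_X&=\norm\psi_{L^\infty L^2}+\sup_y\norm{u(t,y-t)}_{L^2_t}+\sup_y\norm{v(t,y+t)}_{L^2_t},\\
\norm F_Y&=\inf\bigl\{\norm f_2+\norm g_2:\abs{F(t,x)}\le f(x-t)+g(x+t)\bigr\},\\
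\norm w_Z&=\norm{\partial_+w}_Y+\norm{\partial_-w}_Y,
\end{align*}
and let $\norm{(f,g)}_{X'}$ be the supremum of $\iint(\abs{fu}+\abs{gv})$ over $\norm\psi_X\le1$. These norms are invariant under translation in $x$, and $\norm F_{L^\infty L^2}\le\norm F_Y$. We write $\partial_\pm^{-1}$ and $W=(\partial_+\partial_-)^{-1}$ for the solution operators with zero data. Clearly $\norm{\partial_\pm^{-1}F}_Y\le\norm F_{L^1L^2}$, so
\begin{equation}\label{Wlin}
\norm{WF}_Z\lesssim\norm F_{L^1L^2},\qquad\norm{WF}_{L^\infty}\lesssim\norm F_{L^1L^1}.
\end{equation}

\begin{lemma}\label{Lemma1}
If $V$ is real, $\partial_+u=iVv+f$ and $\partial_-v=iVu+g$, then
\begin{equation}\label{energy}
\norm\psi_X\lesssim\norm{\psi(0)}_2+\norm{(f,g)}_{X'},
\end{equation}
uniformly in $V$. Moreover, for arbitrary $F$, $\psi$ and $\psi'=(u',v')$,
\begin{equation}\label{tri}
\norm{F\beta\psi}_{X'}\lesssim\norm F_Y\norm\psi_X,\qquad\norm{W(u\bar v')}_Z\lesssim\norm\psi_X\norm{\psi'}_X.
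\end{equation}
\end{lemma}

\begin{proof}
For \eqref{energy}, integrate $\partial_+\abs u^2+\partial_-\abs v^2=2\re(f\bar u+g\bar v)$ over $[0,t]\times\R$, and over the parts of the slab where $x+t\le y$ or $x-t\ge y$. The first estimate in \eqref{tri} follows from the Cauchy-Schwarz inequality and
\[
\norm{f(x-t)v}_{L^2L^2}+\norm{f(x+t)u}_{L^2L^2}\le2\norm f_2\norm\psi_X.
\]
For the second, $\abs{\partial_-W(u\bar v')}\le\norm{\psi'}_X\,f(x-t)$ with $f(y)=\norm{u(t,y+t)}_{L^2_t}$, and $\norm f_2\lesssim\norm\psi_X$. The bound for $\partial_+W$ is symmetric.
\end{proof}

Fix a large dyadic number $K$. We use a smooth Littlewood-Paley decomposition $1=\sum_{N\ge K}P_N$ in $x$, where $P_K$ localizes to $\abs\xi\lesssim K$ and $P_N$ to $\abs\xi\sim N$ for $N>K$. We write $F_N=P_NF$. For a solution of \eqref{DKG2}, put
\[
A_N=\norm{\psi_N}_X,\qquad B_N=A_N+\norm{P_N(V\psi)}_{L^\infty L^2}.
\]
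The next lemma gains a derivative at the price of a factor $V$.

\begin{lemma}\label{Lemma2}
Let $N_1\ge N_2>K$, $L\ge K$, and $\mathcal B=N_2^{-1}(B_{N_1}A_{N_2}+A_{N_1}B_{N_2})$. Then
\begin{align}
\norm{P_LW(u_{N_1}\bar v_{N_2})}_Z&\lesssim\min(L,N_2)^{1/2}\mathcal B,\label{NF1}\\
\norm{P_KW(u_{N_1}\bar v_{N_2})}_{L^\infty}&\lesssim\mathcal B+KN_2^{-1}A_{N_1}A_{N_2}.\label{NF2}
\end{align}
The same holds with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
Abbreviate $u=u_{N_1}$, $v=v_{N_2}$, $f=\partial_+u$, $g=\partial_-v$, and let $\mathcal U,\mathcal V,\mathcal F,\mathcal G$ be $\partial_x^{-1}$ of $u,v,f,g$. Note that $\norm u_Y+\norm f_{L^\infty L^2}\lesssim B_{N_1}$ and $\norm g_{L^\infty L^2}\le B_{N_2}$. Put $h=u\bar{\mathcal V}$. Since $\partial_+-\partial_-=2\partial_x$,
\begin{align}
2u\bar v&=\partial_+h-f\bar{\mathcal V}-u\bar{\mathcal G},\label{id1}\\
2h&=-\partial_-(\mathcal U\bar{\mathcal V})+\mathcal F\bar{\mathcal V}+\mathcal U\bar{\mathcal G}.\label{id2}
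\end{align}
If $H$ has frequency $\sim N_2$, and $E$ is $Y$ or $L^\infty L^2$, then
\begin{equation}\label{Bern}
\norm{P_L(FH)}_E\lesssim\min(L,N_2)^{1/2}\norm F_E\norm H_{L^\infty L^2}.
\end{equation}
Indeed, we can use either Bernstein's inequality for $H$, or the pointwise bound $\abs{P_L(FH)}\le\norm{H(t)}_2(\abs{k_L}^2*\abs F^2)^{1/2}$, where $k_L$ is the kernel of $P_L$.

The last two terms in \eqref{id1} are acceptable in both \eqref{NF1} and \eqref{NF2}, by \eqref{Wlin} and \eqref{Bern}. The function $\omega=W\partial_+h$ is given by
\[
\omega=\partial_-^{-1}h-\frac12\int_{x-t}^{x+t}h(0,y)\,dy.
\]
Thus $\norm{P_K\omega}_{L^\infty}\lesssim K\norm h_{L^\infty L^1}$, which proves \eqref{NF2}. Also
\[
\partial_-\omega=h-h(0,x-t),\qquad\partial_+\omega=h-h(0,x+t)+2\partial_x\partial_-^{-1}h,
\]
and by \eqref{id2},
\[
2\partial_-^{-1}h=-\mathcal U\bar{\mathcal V}+(\mathcal U\bar{\mathcal V})(0,x+t)+\partial_-^{-1}(\mathcal F\bar{\mathcal V}+\mathcal U\bar{\mathcal G}).
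\]
We may assume $L\lesssim N_1$, so the factor $L$ coming from $\partial_xP_L$ is cancelled by the factor $N_1^{-1}$ in $\mathcal U$ or $\mathcal F$. Applying \eqref{Bern} to each term gives \eqref{NF1}. The last statement follows by reflection in $x$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Global}

Let $\sigma\le\sigma_0$ and $\sigma\le r\le1-\sigma$. By Theorem A and time reversal, it suffices to bound $H^\infty$ solutions in $C([0,T];\mathcal H^{s,r})$, for each $T$, uniformly as their data run through a sequence converging in $\mathcal H^{s,r}$. Constants may depend on this sequence and on $T$, but not on $K$. Note that
\[
\delta_K^2:=\sum_{N\ge K}N^{-2\sigma}\norm{P_N\psi_0}_2^2\longrightarrow0\quad\text{as }K\to\infty,
\]
uniformly along the sequence.

Write $\phi=\phi^{(0)}+\Phi$, where $\phi^{(0)}$ is the free Klein-Gordon wave with data $(\phi_0,\phi_1)$. It is bounded in $H^r$, and integration along null lines shows that $L^{r-1}\norm{\phi^{(0)}_L}_Z$ is bounded in $\ell^2$. With $w=W\re(u\bar v)$ we have $\Phi=w-m^2W\Phi$, so Gronwall's lemma and \eqref{Wlin} give
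\begin{equation}\label{Phiw}
\norm\Phi_{L^\infty}\lesssim\norm w_{L^\infty},\qquad\norm{\Phi_L}_Z\lesssim\norm{w_L}_Z.
\end{equation}

Put $A=K^{2\sigma_0}$. The restriction on $\sigma$ enters through the inequalities
\begin{equation}\label{numerology}
K^{1/2}+K^{2\sigma}\lesssim A\le K,\qquad A^{2\sigma}\le K^{1-\sigma}.
\end{equation}
We claim that for small $\eps>0$ and then large $K$,
\begin{equation}\label{boot}
\norm\Phi_{L^\infty}\le A,\qquad\norm{\Phi_L}_Z\le\eps(KL)^{1/2}\quad(L\ge K).
\end{equation}
For a smooth solution this holds on a short time interval. Lengthening the interval by $t'$ at most doubles the left hand sides, up to an error $O(t')$ which is uniform in $L$. Hence it is enough to assume \eqref{boot} and to improve it by a factor $4$.

\subsection{Estimate for the spinor}
Put $c_N=N^{-\sigma}A_N$, $c=\norm{(c_N)}_{\ell^2}$, and
\[
e_L=L^{-1}(L/K)^\sigma\norm{\phi_L}_Z,\qquad e=\norm{(e_L)}_{\ell^2}\lesssim\eps+K^{-\sigma}.
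\]
The function $\psi_N$ solves the Dirac equation with potential $V$ and source $i[P_N,\phi]\beta\psi$. By \eqref{tri},
\[
\norm{[P_N,\phi_L]\beta\psi_{N'}}_{X'}\lesssim\frac{\norm{\phi_L}_Z}{\max(L,N)}A_{N'}.
\]
For $L\le N$ we used here the kernel of $P_N$ and the mean value theorem; for $L>N$ we used $\norm{\phi_L}_Y\lesssim L^{-1}\norm{\partial_x\phi_L}_Y$. The commutator vanishes unless either $L\ll N\sim N'$, or $N,N'\lesssim L$. Hence \eqref{energy} gives
\[
c_N\lesssim N^{-\sigma}\norm{P_N\psi_0}_2+e\sum_{N'\sim N}c_{N'}+(K/N)^\sigma\sum_{N'\lesssim L}e_L(N'/L)^\sigma c_{N'}.
\]
The last double sum is $\lesssim ec$. Taking the $\ell^2$ norm and using that $e$ is small, we get
\begin{equation}\label{cbound}
c\lesssim\delta_K.
\end{equation}

Next we show that
\begin{equation}\label{Bbound}
B_N\lesssim c\,(AN^\sigma+N^{1/2}).
\end{equation}
The pieces $\psi_{N'}$ with $N'\lesssim N$ have total $L^2$ norm $\lesssim cN^\sigma$. They are multiplied by $\Phi-M=O(A)$ and by the part of $\phi^{(0)}$ with frequency $\lesssim N$, which is $O(N^{1/2-\sigma})$. By Bernstein's inequality, the pieces with $N'\gg N$ contribute at most
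\[
N^{1/2}\sum_{L\sim N'\gg N}\norm{\phi_L}_{L^\infty L^2}A_{N'}\lesssim cN^{1/2}(1+K^{1/2}N^{\sigma-1/2}).
\]
This proves \eqref{Bbound}.

\subsection{Estimate for the scalar field}
We expand $u\bar v=\sum u_{N_1}\bar v_{N_2}$ and assume $N_1\ge N_2$, by symmetry. To bound $\norm{w_L}_Z$ we use the better of \eqref{tri} and \eqref{NF1}, in three cases.

If $N_2=K$, then $N_1\lesssim L$, and \eqref{tri} gives the bound $c^2K^\sigma L^\sigma$.

The terms with $N_1\sim N_2=N\gtrsim L$ contribute $c^2$ times
\[
\sum_{N\gtrsim L}\min\bigl(N^{2\sigma},L^{1/2}(AN^{2\sigma-1}+N^{\sigma-1/2})\bigr)\lesssim(AL^{1/2})^{2\sigma}+L^\sigma.
\]

The terms with $N_1\sim L\gg N_2>K$ contribute $c^2$ times
\[
L^\sigma\sum_{N_2}\min\bigl(N_2^\sigma,(A+L^{1/2-\sigma})N_2^{\sigma-1/2}\bigr)\lesssim L^\sigma(A+L^{1/2-\sigma})^{2\sigma}.
\]

By \eqref{numerology}, we conclude that
\begin{equation}\label{wbound}
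\norm{w_L}_Z\lesssim c^2(K^{1-\sigma}L^\sigma+L^\tau),\qquad\tau=2\sigma(1-\sigma)\in(\sigma,\tfrac12).
\end{equation}
In particular $\norm{w_L}_Z\lesssim c^2(KL)^{1/2}$, and
\[
\sum_{L>K}\norm{w_L}_{L^\infty}\lesssim\sum_{L>K}L^{-1/2}\norm{w_L}_Z\lesssim c^2K^{1/2}.
\]
For $w_K$ we use \eqref{Wlin} if $N_1\lesssim K$, and \eqref{NF2} if $N_1\sim N_2\gg K$. This gives
\[
\norm{w_K}_{L^\infty}\lesssim c^2K^{2\sigma}+c^2\sum_{N>K}(KN^{2\sigma-1}+N^{\sigma-1/2})\lesssim c^2A.
\]
By \eqref{Phiw} and \eqref{cbound}, the left hand sides of \eqref{boot} are therefore $\lesssim\delta_K^2A$ and $\lesssim\delta_K^2(KL)^{1/2}$. This proves \eqref{boot} for large $K$.

\subsection{Conclusion of the proof}
We now fix $K$ and let constants depend on it. By \eqref{cbound}, $\psi$ is bounded in $H^s$. By \eqref{wbound}, $(\Phi,\partial_t\Phi)$ is bounded in $H^{r'}\times H^{r'-1}$ for some $r'>1/2$. This finishes the case $r\le1/2$.

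If $r>1/2$, multiplication by $V$ is now bounded on $H^\theta$ for $\abs\theta\le1/2$. Hence, for some $\theta'>0$,
\[
c_N':=N^{-\sigma}B_N\lesssim\sum_{N'}\min(N/N',N'/N)^{\theta'}c_{N'}
\]
is bounded in $\ell^2$. Using \eqref{tri} in the first of the three cases above and \eqref{NF1} in the other two, we find
\[
L^{-\sigma}\norm{w_L}_Z\lesssim\sum_{N\sim L}c_N'+L^{\sigma-1/2},
\]
which is bounded in $\ell^2$. Thus $(\Phi,\partial_t\Phi)$ is bounded in $H^{1-\sigma}\times H^{-\sigma}$, and Theorem \ref{Thm1} is proved.

\section{Counterexamples}\label{Counter}

From now on $\sigma_1<\sigma<1/2$, and the auxiliary notation of Section \ref{Global} is discarded. The condition $\sigma>\sigma_1$ allows us to fix $\gamma$ such that
\begin{equation}\label{gamma}
\gamma>2-4\sigma,\qquad2\sigma(\tfrac32-2\gamma)>1.
\end{equation}
Then $0<\gamma<1/4$. We fix $\delta>0$ small depending on $\sigma$ and $\gamma$, and then $\eps>0$ small depending on $\delta$.

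We use the coordinates $a=(t-x)/2$ and $b=1+(t+x)/2$, so $\partial_a=\partial_-$ and $\partial_b=\partial_+$. At $t=0$ we take $v=0$ everywhere, $V=\partial_tV=0$ for $-2\le x\le0$, and $u=u_{\rm in}(a)$ with $u_{\rm in}$ supported in $[0,1]$. The data for $\phi$ will be in $C_c^\infty$. If $u_{\rm in}\in L^2$, the solution is global and depends continuously on $u_{\rm in}$ in $\mathcal H^{0,1}$. Extend it to the triangle $a,b\ge0$, $a+b<1$ by $(u,v,V)=(u_{\rm in}(a),0,0)$. On $[0,1]\times[0,2]$ we then have
\begin{gather}
\partial_bu=iVv,\qquad\partial_av=iVu,\label{Dirac}\\
\partial_a\partial_bV=\re(u\bar v)+\mathcal R,\qquad\abs{\mathcal R}\le m^2(\abs V+M),\label{wave}
\end{gather}
with $u=u_{\rm in}$ and $V=0$ on $b=0$.

We regard $a$ as time and $u_{\rm in}$ as an \emph{input}, to be chosen on successive intervals. The \emph{duration} of a piece of input is the length of its interval, and its \emph{cost} is its $H^{-\sigma}(\R)$ norm. The \emph{state} at time $a$ is the pair $(G,v)=(V,v)(a,\cdot)$ on an interval $[0,B]$. By finite speed of propagation, it is not affected by later inputs, and its evolution is not affected by the region $b>B$.

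A \emph{window} is a triple $(b_*,L,H)$ with $H\ne0$, $b_*-L\ge1$ and $B=b_*+L\le2$. We put
\[
A=\abs HL^{-1/2},\qquad\mu=A^{-\delta},\qquad b=b_*+Ly,\qquad g(y)=G(b)/H,
\]
and always require $L\ge A^{-\eps}$. For $\nu\in\R$ let
\[
E^{\bar y}_\nu=\exp(\nu I_{\bar y}),\qquad I_{\bar y}g(y)=\mathbf 1_{y>\bar y}\int_{\bar y}^yg.
\]
The key result says that $E_\nu^{\bar y}$ can be realized quickly and cheaply if $g$ changes sign near $\bar y$.

\begin{proposition}\label{Prop1}
There is an absolute constant $c_0>0$ with the following property. Fix $\nu\in\R$ and $-1<y_0<y_1<1$ with $\nu^2(y_1-y_0)\le c_0$. Suppose that a state and a window satisfy
\begin{gather*}
\norm{G'}_{L^2(0,B)}\lesssim A,\qquad g(y_0)g(y_1)<0,\qquad\abs{g(y_0)},\abs{g(y_1)}\gtrsim1,\\
\Bigl\lvert\int_0^{b_*+Ly}G\Bigr\rvert\gtrsim\abs HL\quad\text{for }y_0\le y\le y_1,
\end{gather*}
and $\norm v_2\le\Upsilon$, where $A^{1/2+\eps}\le\Upsilon\lesssim A^{1/2+\eps}$. Let $A$ be large, depending on $\nu,y_0,y_1$ and the implied constants. Then there are $\bar y\in[y_0,y_1]$ and an $L^2$ input, of duration at most $\mu^{1/2}$ and cost at most $\mu$, after which
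\[
\norm{G_{\rm new}-HE^{\bar y}_\nu g}_{H^1(0,B)}\le\mu^{1/6}A,\qquad\norm{v_{\rm new}}_2\le2\Upsilon.
\]
\end{proposition}

Let $\mathcal I(x)=\sum_{j\ge0}x^j/(j!)^2$, a modified Bessel function with
\[
\mathcal I(x)=(1+o(1))(4\pi)^{-1/2}x^{-1/4}e^{2\sqrt x}\qquad(x\to\infty).
\]
For a large constant $R$ put $\eta=R^{-20}$, $\theta=R^{-60}$ and $\Lambda=\mathcal I(R^2)$. We call a state with a window \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
\norm{g-y}_{H^1(-1,1)}\le\eta,\qquad\norm{G'}_{L^2(0,B)}\le\Lambda^{1/2}A,\\
2\le\frac1{\abs HL}\Bigl\lvert\int_0^{b_*}G\Bigr\rvert\le\Lambda^{1/2},\qquad\norm v_2\le A^{1/2+\eps}.
\end{gathered}
\end{equation}

\begin{proposition}\label{Prop2}
If $R$ and then $A$ are large enough, every admissible state can be steered to an admissible state with a smaller window and $A_{\rm new}\ge2A$, by an $L^2$ input of duration at most $3\mu^{1/2}$ and cost at most $3\mu$.
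\end{proposition}

\subsection{Proof of Theorem \ref{Thm2}}
Fix a smooth $g_0$ with $g_0=0$ for $y\le-2$, $g_0=y$ on $[-1,1]$, and $\int_{-2}^0g_0=3$. For a large $A$ let $L=A^{-\eps}$, $H=AL^{1/2}$ and $b_*=1+2L$. Choose $\phi_0,\phi_1\in C_c^\infty$ so that $V=Hg_0(y)$ and $\partial_tV=\partial_xV$ for $t=0$, $\abs x\le2$. The spinor vanishes for $a\le0$, so on $a=0$ the mass terms change $V$ from $Hg_0$ by only $O(L^2A)$ in $H^1(0,B)$. Thus the state at $a=0$ is admissible.

Iterating Proposition \ref{Prop2}, we obtain admissible states at times $a_n$, with $A_n\ge2^nA$. Durations and costs are summable, and $a_n\le1/2$ if $A$ is large. The inputs therefore add up to a compactly supported $\psi_0\in H^s$.

Let $\phi^{(n)}$ be the global solution obtained by keeping only the input before $a_n$. Its data converge to $(\psi_0,\phi_0,\phi_1)$ in $\mathcal H^{s,r}$. By \eqref{crude} below, $V(a,\cdot)$ changes by $O(A_n^{1-\eps})=o(\abs{H_n})$ while $a_n\le a\le a_n+A_n^{-6\eps}$. Hence
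\[
\norm{\phi^{(n)}}_{L^2([0,2]\times\R)}^2\gtrsim A_n^{-6\eps}H_n^2L_n\ge A_n^{2-8\eps}\longrightarrow\infty.
\]
If the solution with data $(\psi_0,\phi_0,\phi_1)$ existed on $[0,2]$, then $\phi^{(n)}$ would converge in $C([0,2];H^r)$, by Theorem A. So $T^*\le2$.

\subsection{Proof of Proposition \ref{Prop2}}
In this proof, implied constants are independent of $R$. We apply Proposition \ref{Prop1} three times, on intervals of length $\sim\eta$ and with $\abs\nu\lesssim R^2$, so that $\nu^2\eta\ll1$. For fixed $R$, the resulting errors in $g\in H^1(-1,1)$, in $G'/A\in L^2$ and in $(HL)^{-1}\int_0^bG$ tend to zero as $A\to\infty$.

Let $f=E^0_{-\nu_0}y$. For $y>0$ it equals $(y/\nu_0)^{1/2}J_1(2\sqrt{\nu_0y})$, where $J_1$ is the Bessel function. We choose $\nu_0>0$ so that its first positive zero is $1/2$. Then $\abs f\le\abs y$, $f'(0)=1$ and $f'(1/2)<0$. The three steps are:
\begin{enumerate}
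\item $\nu=-\nu_0$ near $y=0$. This gives $\tilde g$ with $\norm{\tilde g-f}_{H^1(-1,1)}\lesssim\eta$.
\item $\nu=\nu_2-\nu_1$ near $y=1/2$, at a point $\bar y_2$.
\item $\nu=\nu_1$ near $y=0$, at a point $\bar y_3$.
\end{enumerate}
Here $\nu_1=4R^2/3$ and $\nu_2=4(R+\rho)^2$, with $\rho=O(1)$ to be chosen. The required sign changes come from the simple zeros of $f$. The lower bound on $\int_0^bG$ follows from \eqref{adm} and $\abs f\le\abs y$.

We have $E^{\bar y}_\nu h=h+K_\nu*(h\mathbf 1_{y>\bar y})$ with $K_\nu(y)=\mathbf 1_{y>0}\,\partial_y[\mathcal I(\nu y)]$. The final profile is therefore $\tilde\Sigma+O_{H^1}(1)$, where
\[
\tilde\Sigma=K_{\nu_1}*(\tilde g\mathbf 1_{[\bar y_3,\bar y_2]})+K_{\nu_2}*(\tilde g\mathbf 1_{[\bar y_2,1]}).
\]
Let $\Sigma$ be the same expression with $f,0,1/2$ in place of $\tilde g,\bar y_3,\bar y_2$. At $y=3/4$ its two terms have exponential growth rates asymptotic to $4R/3$ and $4R$. Laplace's method gives, as $R\to\infty$ and with $q=\abs{f'(1/2)}e^{2\rho}$,
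\[
\Sigma(\tfrac34)=\frac{3-q+o(1)}{4R}\Lambda,\quad\Sigma'(\tfrac34)=(1-q+o(1))\Lambda,\quad\int_0^{3/4}\Sigma=\frac{9-q+o(1)}{16R^2}\Lambda.
\]
We choose $\rho$ so that $\Sigma(3/4)=0$. Then $q=3+o(1)$.

Since $0\le K_\nu^{(j)}(y)\le\nu^{j+1}\mathcal I(\nu y)$ for $y>0$, on $[-1,3/4+1/R]$ we have
\[
\norm{\tilde\Sigma}_{W^{1,\infty}}\lesssim R^4\Lambda,\qquad\norm{\tilde\Sigma-\Sigma}_{W^{1,\infty}}\lesssim R^4\eta\Lambda.
\]
Likewise $\tilde\Sigma''$ is $O(R^6\Lambda)$ in $L^2(3/4-1/R,3/4+1/R)$. Hence the final profile has a zero $y'=3/4+O(R^{-16})$, with $\tilde\Sigma'(y')=-(2+o(1))\Lambda$, and its integral over $[0,y']$ is $(3/8+o(1))\Lambda R^{-2}$.

We take the new window $(b_*+Ly',\theta L,\theta H\tilde\Sigma'(y'))$. Then
\[
A_{\rm new}=(2+o(1))\theta^{1/2}\Lambda A,
\]
and for large $R$ we have $A_{\rm new}\ge2A$ and $\theta L\ge A_{\rm new}^{-\eps}$. Moreover,
\begin{gather*}
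\norm{g_{\rm new}-y}_{H^1(-1,1)}\lesssim R^6\theta^{1/2}+\theta^{-1/2}\Lambda^{-1}\ll\eta,\\
\norm{G_{\rm new}'}_{L^2(0,B_{\rm new})}\lesssim R^4\Lambda A\ll\Lambda^{1/2}A_{\rm new}.
\end{gather*}
The new value of the ratio in \eqref{adm} is $\sim R^{-2}\theta^{-2}$, which lies in $[2,\Lambda^{1/2}]$. Finally $\norm{v_{\rm new}}_2\le8A^{1/2+\eps}\le A_{\rm new}^{1/2+\eps}$. So the new state is admissible.

\section{Proof of Proposition \ref{Prop1}}\label{Ampl}

In this section $A$ is large, and $C$ denotes absolute constants. Implied constants may depend on those in Proposition \ref{Prop1}. We write $X\lessapprox Y$, or $X=\cO(Y)$, if $\abs X\lesssim A^{C\eps}Y$. Since $\eps\ll\delta$, such a loss is absorbed by any of the positive powers of $\mu$ that occur below.

On a strip $S=[0,h]\times[0,B]$ (we translate in $a$ freely) we redefine
\[
\norm\psi_X=\norm u_{L^\infty_bL^2_a}+\norm v_{L^\infty_aL^2_b},\qquad\norm F_Y=\norm F_{L^2_aL^\infty_b}.
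\]
Solutions of \eqref{Dirac} with any real $V$ satisfy the flux identity
\begin{equation}\label{flux}
\norm{u(\cdot,b)}_2^2+\norm{v(h)}_{L^2(0,b)}^2=\norm{u(\cdot,0)}_2^2+\norm{v(0)}_{L^2(0,b)}^2.
\end{equation}
As in Lemma \ref{Lemma1}, a source $F\beta\psi'$, with $\psi'$ supported in a $b$-interval of length $L'$, contributes at most
\begin{equation}\label{source}
C\sqrt{L'}\,\norm F_Y\norm{\psi'}_X
\end{equation}
to $\norm\psi_X$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{bil}
\Bigl\lVert\int_0^bu\bar v'\,db\Bigr\rVert_Y\le\norm u_{L^2(S)}\norm{\psi'}_X,\qquad\Bigl\lVert\int_0^h\abs{u\bar v'}\,da\Bigr\rVert_{L^2_b}\le\sqrt h\,\norm\psi_X\norm{\psi'}_X.
\end{equation}
So if \eqref{wave} holds, $G=V(0,\cdot)$, $\norm{G'}_2\lesssim A$, $h$ is small and $\sqrt h\norm\psi_X^2\lesssim A$, then
\begin{equation}\label{crude}
\norm{\partial_aV}_Y\lesssim\norm\psi_X^2+A\sqrt h,\qquad\norm{V-G}_{L^\infty_aH^1_b}\lesssim\sqrt h\,\norm\psi_X^2+Ah.
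\end{equation}

\subsection{Wave packets}
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\norm\chi_2=1$, and put
\begin{gather*}
\ell=\mu^2A^{-1/2},\qquad\xi=\pm\mu^{-7}A^{1/2},\qquad J=\mu^{-4}A^{3/4},\\
p_z(b)=(A/\ell)^{1/2}\chi\bigl((b-z)/\ell\bigr)e^{i\xi b},
\end{gather*}
where $\pm$ is the sign of $\nu$. Thus $\norm{p_z}_2^2=A$ and
\begin{equation}\label{param}
(\abs\xi\ell)^{-1}=A\sqrt\ell/J=\mu^5,\qquad J^2/\xi=\pm A/\mu.
\end{equation}
The next lemma says that the packet $p_z$ turns into a right-moving wave of frequency $G(z)^2/\xi$.

\begin{lemma}\label{Lemma3}
Let $V$ be real on $S$, with $\abs V\lesssim A$, $\partial_aV\in Y$, $G=V(0,\cdot)$ and $\norm{G'}_2\lesssim A$. Suppose $\ell<z<B-\ell$, $\abs{G(z)}\ge J$, and $h\ge A^{2+\eps}k^{-2}$, where $k=G(z)^2/\xi$. Then \eqref{Dirac} has a solution $\psi^p$, vanishing for $b<z-\ell$, such that $\norm{v^p(0)-p_z}_2\lesssim\mu^5A^{1/2}$ and $e=(D_a-k)\psi^p$ satisfies
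\begin{gather}
\norm e_X\le C(B-z+\ell)^{1/2}A^{1/2}\norm{\partial_aV}_Y+O(\mu^5\abs kA^{1/2}),\label{e1}\\
\norm{v^p(h)}_2\le2\abs k^{-1}\norm e_X+A^{-1},\qquad\norm{u^p}_{L^\infty}^2\lesssim\mu^5\abs kA+A^{1/2}\norm e_X.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u_*=G(z)p_z/\xi$ and prescribe $v^p(0)=\partial_bu_*/(iG)$, so that $u^p(0)=u_*$. By \eqref{param}, $G=G(z)(1+O(\mu^5))$ on the support of $p_z$, and $v^p(0)=p_z+O_{L^2}(\mu^5A^{1/2})$. The function $e=(e_u,e_v)$ solves \eqref{Dirac} with source $(\partial_aV)\beta\psi^p$, and
\begin{equation}\label{ev}
e_v=Vu^p-kv^p.
\end{equation}
Hence $\norm{e_v(0)}_2\lesssim\mu^5\abs kA^{1/2}$, and \eqref{source} gives \eqref{e1}. The second bound in \eqref{e2} follows from $\abs{u_*}^2\lesssim\mu^5\abs kA$ and $\partial_a\abs{u^p}^2\le2\abs{u^pe_u}$.

By \eqref{flux}, $\norm{v^p(a)}_2$ is nonincreasing and $\int_{a'}^h\norm{u^p(a)}_2^2\,da\le2\norm{v^p(a')}_2^2$. Let $h_0$ be a large multiple of $A^2/k^2$. Using \eqref{ev} at a time in $[a',a'+h_0]$ where $\norm{u^p(a)}_2$ is at most its mean, we get
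\[
\norm{v^p(a'+h_0)}_2\le\tfrac12\norm{v^p(a')}_2+\abs k^{-1}\norm e_X.
\]
Iterating this $\gtrsim A^\eps$ times proves the first bound in \eqref{e2}.
\end{proof}

\subsection{A short pulse}
Put $w=\mu^2A^{-2}$, $N=\mu^{-4}A^2$ and $Q=A^{-\gamma}N$. The \emph{pulse} is the input $e^{iNa}n_0(a)$ on $[-w,w]$, where $n_0=(Q/w)^{1/2}\chi(a/w)$. Since $Nw=\mu^{-2}$, its cost is $\lesssim Q^{1/2}N^{-\sigma}$. This is at most $\mu^4$, by the first inequality in \eqref{gamma}. The pulse shifts $G$ and leaves $v$ almost unchanged.

\begin{lemma}\label{Lemma4}
If $\norm{G'}_2\lesssim A$ and $\norm v_2\lessapprox A^{1/2}$, the state $(G^+,v^+)$ after the pulse satisfies
\[
\Bigl\lVert G^+-G-A^{-\gamma}\int_0^bG\Bigr\rVert_{H^1}\lesssim\mu^2A^{1-\gamma},\qquad\norm{v^+-v}_2\lessapprox\mu^2A^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $Qw\le\mu^3$ and $Q\sqrt w\le\mu^2A$. Let $(\psi^0,V^0)$ solve \eqref{Dirac}, \eqref{wave} with $\mathcal R=0$, with the pulse as input, and with initial state $(G,0)$. It exists by contraction: by \eqref{source} and \eqref{bil}, the map $V\mapsto\psi\mapsto V$ has Lipschitz constant $O(Qw)$ in $Y$.

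Write $\psi^0=e^{iNa}(n,\zeta)$. The source $\re(n\bar\zeta)$ does not contain the phase. Differentiating in $a$ and using \eqref{source} and \eqref{bil}, we obtain by induction on $j\ge0$
\[
\norm{\partial_a^j(n,\zeta)}_X\lesssim_jw^{-j}Q^{1/2},\qquad\norm{\partial_a^{j+1}V^0}_Y\lesssim_jw^{-j}Q.
\]
Hence $\abs{\partial_a^j(V^0-G)}\lesssim_j\mu^2Aw^{-j}$. The Dirac equation reads
\begin{equation}\label{mod}
N\zeta=V^0n-D_a\zeta,\qquad n=n_0+i\int_0^bV^0\zeta\,db.
\end{equation}
Let $d_j(a)=\max_{i\le j}w^i\norm{\partial_a^i\zeta(a)}_2$, which is $\lesssim_jQ^{1/2}$. Differentiating \eqref{mod} and using $(Nw)^{-1}=\mu^2$ and $A^2/N=\mu^4$, we get
\[
d_j(a)\lesssim_j\mu^2d_{j+1}(a)+(A/N)\max_{i\le j}w^i\abs{\partial_a^in_0(a)}.
\]
Iterating this finitely many times gives $d_0(w)\le A^{-1}$, since $n_0$ vanishes near $w$. It also gives $d_1(a)\lesssim(A/N)(Q/w)^{1/2}$ for all $a$. By \eqref{mod}, it follows that
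\[
n=n_0+O\bigl(\mu^4(Q/w)^{1/2}\bigr),\qquad N\zeta=Gn_0+O_{L^2_b}\bigl(\mu^2A(Q/w)^{1/2}\bigr).
\]
Therefore
\[
\partial_b(V^0(w)-G)=\re\int n\bar\zeta\,da=A^{-\gamma}G+O_{L^2}(\mu^2A^{1-\gamma}).
\]

Now split the true solution as $\psi=\psi^1+\psi^2$, where both terms solve \eqref{Dirac} with the true $V$, $\psi^1$ carries the input and $\psi^2$ carries the initial $v$. Then $\norm{\psi^2}_X\lessapprox A^{1/2}$. Two integrations of \eqref{Dirac} give $\norm{v^2(w)-v}_2\lesssim wA^2\norm v_2=\mu^2\norm v_2$. By \eqref{source} and \eqref{bil},
\[
\norm{\psi^1-\psi^0}_X\lesssim Q^{1/2}\norm{V-V^0}_Y\lesssim Qw\norm{\psi-\psi^0}_X+Q^{1/2}Aw^{3/2}.
\]
So $\norm{\psi^1-\psi^0}_X\lessapprox\mu^3A^{1/2}$ and $\norm{\psi-\psi^0}_X\lessapprox A^{1/2}$. The first of these gives the estimate for $v^+$. The second and \eqref{bil} give $\norm{V(w)-V^0(w)}_{H^1}\lessapprox A^{1/2}$, which is negligible.
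\end{proof}

\subsection{Inserting a packet}
We now create $p_z$ at a point where $G$ is as small as $J$. The packet is brought in at high frequency while $\abs{G(z)}$ is about $A^{1-\gamma}$, and the pulse then lowers $G(z)$ to $J$.

\begin{lemma}\label{Lemma5}
Suppose $\norm{G'}_2\lesssim A$ and $\norm v_2\lessapprox A^{1/2}$. Let $[z_-,z_+]\subset(\ell,B-\ell)$ be such that $G(z_-)G(z_+)<0$, $\abs{G(z_\pm)}\ge\mu A$, and $A\lessapprox\abs{\int_0^zG}$ for all $z\in[z_-,z_+]$. Then there are $z\in[z_-,z_+]$ and an input of duration at most $2\mu^6$ and cost at most $\mu^3$, after which
\begin{gather*}
G^+(z)=J,\qquad\norm{G^+-G}_{H^1}\le\mu^2A,\\
\norm{v^+-p_z}_{L^2(0,b)}\le\norm v_{L^2(0,b)}+\cO(\mu^2A^{1/2})\qquad(0\le b\le B).
\end{gather*}
\end{lemma}

\begin{proof}
Let $h=\mu^6$. Given $f\in L^2(0,h)$ with $\norm f_2\le A^{1/2}$, use the input $f$ followed by the pulse. Let $(G^-,v^-)$ and $(G^+,v^+)$ be the states just before and after the pulse. By \eqref{crude} and Lemma \ref{Lemma4}, both $G^-$ and $G^+$ are within $\mu^2A$ of $G$ in $H^1$.

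Given also $z\in[z_-,z_+]$, let $\psi^z$ solve \eqref{Dirac} backwards on $[0,h]\times[0,B]$, with the potential $V$ just obtained, with $v^z(h)=p_z$ and with $u^z=0$ on $b=B$. Put
\[
\tau=\frac{\pi\abs\xi}{\max(G^-(z)^2,J^2)},\qquad\mathcal Df=\tfrac12\bigl(\tilde f-\tilde f(\cdot-\tau)\bigr),\quad\text{where }\tilde f=f\mathbf 1_{[0,h-\tau]}.
\]
Define $f'=\mathcal D(u^z(\cdot,0))$, so that $\norm{f'}_2\le A^{1/2}$. Let $z'$ be the point of $[z_-,z_+]$ nearest to $z-\operatorname{sgn}(G(z_+))(G^+(z)-J)$.

The map $(f,z)\mapsto(f',z')$ is continuous. It is also compact: the potentials $V$ form a bounded set in $C^{1/2}$ by \eqref{crude}, and $(f',z')$ depends continuously on $(V,z)\in C^0\times[z_-,z_+]$. By Schauder's theorem there is a fixed point $(f,z)$. Since $G^+(z_\pm)-J$ has the sign of $G(z_\pm)$, the point $z$ is interior and $G^+(z)=J$.

Lemma \ref{Lemma4} now gives $A^{1-\gamma}\lessapprox\abs{G^-(z)}$. So $\abs{G^-(z)}\ge J$, and $k=G^-(z)^2/\xi$ satisfies
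\[
\abs k\ge\mu^8A^{3/2-2\gamma}\ge\mu^{-6}A,\qquad\tau=\pi/\abs k.
\]
Since $f$ is a difference with step $\tau$, its cost is $\lesssim\tau^\sigma A^{1/2}$. This is at most $\mu^4$, by the second inequality in \eqref{gamma}.

The equations \eqref{Dirac} are invariant under reflection of $(a,b)$ combined with complex conjugation. So Lemma \ref{Lemma3} applies backwards, with $\norm{\partial_aV}_Y\lessapprox A$. It shows that $\norm{v^z(0)}_2\lesssim\mu^5A^{1/2}$, and that $u^z(\cdot,0)$ is within $O(\mu^5A^{1/2})$ in $L^2$ of a function $f_1$ with
\[
\norm{(D_a-k)f_1}_2\lesssim\mu^5\abs kA^{1/2},\qquad\norm{f_1}_{L^\infty}^2\lesssim\mu^5\abs kA.
\]
As $e^{ik\tau}=-1$,
\[
\norm{\mathcal Df_1-f_1}_2\lesssim\tau\norm{(D_a-k)f_1}_2+\sqrt\tau\,\norm{f_1}_{L^\infty}\lesssim\mu^{5/2}A^{1/2}.
\]
Hence $\norm{f-u^z(\cdot,0)}_2\le\mu^2A^{1/2}$. Applying \eqref{flux} to $\psi-\psi^z$ gives the required estimate for $v^--p_z$, and Lemma \ref{Lemma4} transfers it to $v^+$.
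\end{proof}

\subsection{Conclusion of the proof}
Let $\kappa=\mu^{1/4}A$, which is much smaller than $\abs H$. Inside the $b$-interval corresponding to $[y_0,y_1]$, choose $[z_-,z_+]$ on which $\abs G\le\kappa$, with $G(z_-)=-G(z_+)$ of modulus $\kappa$. Let $\bar y$ correspond to $z_-$, and put $\bar G_j=HE^{\bar y}_{\pm j\mu L}\,g$.

We perform $n=\lfloor\abs\nu/(\mu L)\rfloor\lessapprox\mu^{-1}$ cycles. Cycle $j$ starts from a state $(G_j,v_j)$, with $(G_0,v_0)=(G,v)$. It consists of the input of Lemma \ref{Lemma5}, which yields a point $z_j$, followed by zero input for a time $h=A^\eps\mu^2$. On this last strip Lemma \ref{Lemma3} applies with $k=\pm A/\mu$. We write
\[
\psi=\psi^p+\psi^\circ,\qquad F_j(b)=\int_0^h\abs{u^\circ(a,b)}^2\,da,\qquad f_j=\norm{u^\circ}_{L^2(S)}.
\]
We prove by induction that, for $j\le n$ and $0\le b\le B$,
\begin{gather}
\norm{G_j-\bar G_j}_{H^1}\le\mu^{1/5}A,\qquad\abs{G_j-G}\le\kappa/2\ \text{ on }[0,z_+],\label{ind1}\\
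\sum_{i<j}F_i(b)+\norm{v_j}_{L^2(0,b)}^2\le4\Upsilon^2.\label{ind2}
\end{gather}
The proposition then follows. Indeed, $\bar G_n$ is within $\cO(\mu A)$ of $HE_\nu^{\bar y}g$ in $H^1$, the total duration is $\cO(\mu)$, and the total cost is $\cO(\mu^2)$.

Assume \eqref{ind1} and \eqref{ind2} up to $j$. Then $\norm{G_j'}_2\lesssim A$, and Lemma \ref{Lemma5} applies. On the last strip, \eqref{flux}, \eqref{crude} and Lemma \ref{Lemma3} give $\norm{\psi^\circ}_X\le5\Upsilon$ and
\begin{equation}\label{sizes}
\norm{V-G_j}_{L^\infty_aH^1_b}\lessapprox\mu A,\quad\norm e_X\lessapprox A^{3/2},\quad\norm{u^p}_{L^\infty}\lessapprox A,\quad\norm{v^p(h)}_2\lessapprox\mu A^{1/2}.
\end{equation}

\subsubsection{The charge left behind}
The last bound in \eqref{sizes} is too weak to be summed over all cycles, so we estimate $\partial_aV$ more carefully. Write $u\bar v=u^p\bar v^p+u^\circ\bar v+u^p\bar v^\circ$. By \eqref{bil}, the first two terms contribute at most $C\sqrt LA+Cf_j\Upsilon$ to $\norm{\partial_aV}_Y$. The third is nonresonant where $V$ is not small. Indeed, \eqref{Dirac} gives
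\[
u^p\bar v^\circ=\frac{\kappa^2}{V^2+\kappa^2}u^p\bar v^\circ+\frac{V^2}{V^2+\kappa^2}v^p\bar u^\circ+\frac{iV}{V^2+\kappa^2}\partial_b(u^p\bar u^\circ).
\]
By \eqref{bil} and \eqref{sizes}, the first two terms here contribute at most
\[
C\sqrt L\,\omega_jA^{1/2}\Upsilon+Cf_j\Upsilon,\qquad\text{where }\omega_j=L^{-1/2}\Bigl\lVert\frac{\kappa^2}{G_j^2+\kappa^2}\Bigr\rVert_{L^2(z_--\ell,B)}.
\]
In the last term we integrate by parts in $b$. Note that $\norm{u^\circ}_Y^2\lesssim Af_j\norm{v^\circ}_{L^2(S)}\lessapprox\mu A^2$, by \eqref{Dirac}. The contribution of this term is therefore
\[
\lesssim\kappa^{-1}\norm{u^p}_{L^\infty}\norm{u^\circ}_Y+\kappa^{-2}A\norm{u^p}_{L^\infty}f_j\lessapprox\mu^{1/4}A.
\]
This, and the contribution of $\mathcal R$, are smaller than $\sqrt LA$. Inserting these bounds in \eqref{e1} and \eqref{e2}, and using Lemma \ref{Lemma5} and \eqref{flux}, we obtain
\begin{gather*}
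\bigl(F_j(b)+\norm{v_{j+1}}_{L^2(0,b)}^2\bigr)^{1/2}\le\norm{v_j}_{L^2(0,b)}+\Delta_j,\\
\Delta_j=C\mu L(A^{1/2}+\omega_j\Upsilon)+\cO(\mu f_j+\mu^2A^{1/2}).
\end{gather*}
By Minkowski's inequality, \eqref{ind2} follows for $j+1$ once $\sum_{i\le j}\Delta_i\le\Upsilon$. By \eqref{ind2} and the bound on $\norm{\psi^\circ}_X$, we have $\sum_{i\le j}F_i\lesssim\Upsilon^2$ and so $\sum_{i\le j}f_i\lesssim\sqrt n\,\Upsilon$. Thus
\[
\sum_{i\le j}\Delta_i\le C\Upsilon\sum_{i\le j}\mu L\omega_i+o(\Upsilon)\qquad(A\to\infty).
\]
If $c_0$ is small, it is therefore enough to show that
\begin{equation}\label{nondeg}
\sum_{i\le j}\mu L\omega_i\le\abs\nu(y_1-y_0)^{1/2}+o(1).
\end{equation}

For $y>y_1$, the entire function $t\mapsto E_t^{\bar y}g(y)$ is not identically zero. Otherwise all moments of $g$ on $[\bar y,y]$ would vanish, whereas $g(y_1)\ne0$. By Fubini's theorem, the measure of
\[
\bigl\{(t,y):\abs t\le\abs\nu+1,\ y_1<y<1,\ \abs{E_t^{\bar y}g(y)}\le\rho\bigr\}
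\]
tends to zero as $\rho\to0$. The convergence is uniform, because $(g,\bar y)$ stays in a compact subset of $C[-1,1]\times[y_0,y_1]$ on which $\abs{g(y_1)}\gtrsim1$. By \eqref{ind1}, the function in the definition of $\omega_i$ is $o(1)$ unless $\abs{\bar G_i}\le\mu^{1/8}A=o(\abs H)$. Since $E_t^{\bar y}g$ is Lipschitz in $t$, it follows that the region $y>y_1$ contributes $o(1)$ to \eqref{nondeg}. The remaining region has length at most $y_1-y_0+o(1)$ in $y$. This proves \eqref{nondeg}.

\subsubsection{The change in the field}
Since $ku^p=D_au^p-e_u$ and $D_av=Vu$, integration by parts in $a$ gives
\[
k\int_0^hu^p\bar v\,da=\int_0^hVu^p\bar u\,da-i\bigl[u^p\bar v\bigr]_{a=0}^{a=h}-\int_0^he_u\bar v\,da.
\]
By \eqref{sizes} and \eqref{bil}, the last two terms are $\cO(\mu A^2)$ in $L^2_b$. By \eqref{flux} and \eqref{sizes}, $\int\abs{u^p}^2da=A(1+O(\mu))$ for $b>z_j+\ell$. Hence \eqref{wave} yields
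\[
G_{j+1}'=G_j'\pm\mu G_j\mathbf 1_{b>z_j}+r_j+\cO_{L^2}(\mu^2A),\qquad r_j=\re\int_0^h\bigl(u^\circ\bar v+k^{-1}Vu^p\bar u^\circ\bigr)\,da.
\]
By the Cauchy-Schwarz inequality in $a$, $\abs{r_j}\le F_j^{1/2}\tilde r_j$ with $\norm{\tilde r_j}_2\lessapprox\mu A^{1/2}$. Since $\sum_{i\le j}F_i\lesssim\Upsilon^2$, this gives
\[
\Bigl\lVert\sum_{i\le j}r_i\Bigr\rVert_2\lessapprox\Upsilon\sqrt n\,\mu A^{1/2}\lessapprox\mu^{1/2}A.
\]
Consequently,
\begin{equation}\label{Euler}
G_{j+1}=G\pm\mu\sum_{i\le j}\mathbf 1_{b>z_i}\int_{z_i}^bG_i+\cO_{H^1}(\mu^{1/2}A).
\end{equation}

On $[0,z_+]$ the term containing the sum is at most $2\kappa\abs\nu(y_1-y_0)\le\kappa/4$, if $c_0$ is small. This proves the second half of \eqref{ind1} for $j+1$.

For the first half, replace each $z_i$ in \eqref{Euler} by $z_-$. As $\abs{G_i}\le2\kappa$ on $[z_-,z_+]$, the total error is $\cO(\kappa)$ in $H^1$. The functions $\bar G_i$ satisfy the resulting relation with error $\cO(\mu A)$. Integration from $z_-$ has norm at most $2L$ on $L^\infty$, and $n\mu L\le\abs\nu$, so the discrete Gronwall lemma gives $\norm{G_i-\bar G_i}_{L^\infty}\lessapprox\kappa$ for $i\le j+1$. Inserting this in \eqref{Euler}, we get
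\[
\norm{G_{j+1}-\bar G_{j+1}}_{H^1}\lessapprox\kappa\ll\mu^{1/5}A.
\]
The induction is complete. This proves Proposition \ref{Prop1}, and with it Theorem \ref{Thm2}.

\begin{thebibliography}{99}

\bibitem{B} N. Bournaveas, \emph{A new proof of global existence for the Dirac Klein-Gordon equations in one space dimension}, J. Funct. Anal. \textbf{173} (2000), 203--213.

\bibitem{C} T. Candy, \emph{Bilinear estimates and applications to global well-posedness for the Dirac-Klein-Gordon equation on $\R^{1+1}$}, J. Hyperbolic Differ. Equ. \textbf{10} (2013), 1--35; arXiv:1202.1967.

\bibitem{Ch} J. M. Chadam, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension}, J. Funct. Anal. \textbf{13} (1973), 173--184.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

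\bibitem{MNT} S. Machihara, K. Nakanishi and K. Tsugawa, \emph{Well-posedness for nonlinear Dirac equations in one dimension}, Kyoto J. Math. \textbf{50} (2010), 403--451.

\bibitem{MO} S. Machihara and M. Okamoto, \emph{Sharp ill-posedness of the Dirac-Klein-Gordon system in one dimension}, arXiv:1808.07642.

\bibitem{S} S. Selberg, \emph{Global well-posedness below the charge norm for the Dirac-Klein-Gordon system in one space dimension}, Int. Math. Res. Not. (2007); arXiv:math/0611719.

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Low regularity well-posedness of the Dirac-Klein-Gordon equations in one space dimension}, Commun. Contemp. Math. \textbf{10} (2008), 181--194; arXiv:math/0611718.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{T} A. Tesfahun, \emph{Global well-posedness of the 1D Dirac-Klein-Gordon system in Sobolev spaces of negative index}, J. Hyperbolic Differ. Equ. \textbf{6} (2009), 631--661; arXiv:0809.1164.

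\bibitem{W} J. Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, arXiv:2611.11048.

\end{thebibliography}

\end{document}
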